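\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathsf G}
\newcommand{\crcl}{\mathsf S^1}
\newcommand{\RR}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Rigidity of quotient spaces with boundary]{Perelman rigidity for nonnegatively curved quotient spaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a compact Lie group $\G$ acts isometrically on a closed nonnegatively curved manifold $M$, and that $B$ is a boundary stratum of $M/\G$. Spindeler proved that the complement of the preimage of $B$ is the normal bundle of a closed submanifold $N$. We show that this decomposition is metrically rigid. The nearest orbit projection $M\to N/\G$ is defined on all of $M$, it is a submetry whose fibers form a smooth singular Riemannian foliation, and horizontal geodesics of $N$ span flat strips in all normal directions. No assumption is made on the orbit types. As applications, the soul orbit theorem of Grove--Searle and Wilking holds as soon as $M/\G$ is positively curved at one regular point, and $N$ is nonnegatively curved if $\G$ is a circle.
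\end{abstract}

\maketitle

\section{introduction}
Much of what is known about positively curved manifolds with symmetry rests on the concavity of the distance to the boundary of the orbit space, see \cite{grove02}. The corresponding tool in nonnegative curvature is a theorem of Spindeler \cite[Theorem 1.1]{spindeler}: after removing the preimage of a boundary stratum, the manifold becomes the normal bundle of a closed invariant submanifold $N$. This is an analogue of the soul theorem of Cheeger and Gromoll \cite{cg}. Our main result strengthens it to an analogue of Perelman's rigidity theorem \cite{perelman}, under unchanged hypotheses.

A vector, curve or surface is \emph{horizontal} if it is perpendicular to the orbits. A \emph{submetry} is a map that sends each ball onto the ball of the same radius about the image of its center.

\begin{thm}\label{main}
Let a compact Lie group $\G$ act isometrically on a closed connected manifold $M$ of nonnegative sectional curvature, with quotient map $\pi:M\to M/\G$. Let $B$ be a nonempty boundary stratum of $M/\G$. Then there is a closed smooth invariant submanifold $N\subset M\setminus\pi^{-1}(B)$, with normal bundle $\Pi:\nu N\to N$, such that the following hold.
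\begin{itemize}
\item[a)] Every point $y\in M$ has a unique nearest orbit $\sigma(y)$ in $N$, and $\sigma:M\to N/\G$ is a submetry.
\item[b)] Let $c:\RR\to N$ be a horizontal unit speed geodesic and $\xi$ a unit normal field along $c$ that is parallel in $\nu N$. If $\exp(t\xi(0))\notin\pi^{-1}(B)$ for $0\le t<l$, then
\[F:\RR\times[0,l]\to M,\qquad F(s,t)=\exp(t\xi(s)),\]
is a horizontal, totally geodesic, isometric immersion, and $\sigma(F(s,t))=\pi(c(s))$.
\item[c)] The fibers of $\sigma$ are closed smooth submanifolds, and their components are the leaves of a singular Riemannian foliation of $M$.
\item[d)] There is an equivariant diffeomorphism $\Phi:\nu N\to M\setminus\pi^{-1}(B)$ with $\sigma\circ\Phi=\pi\circ\Pi$.
\end{itemize}
\end{thm}

The submanifold $N$ is the one constructed in \cite{spindeler}, and d) without the identity $\sigma\circ\Phi=\pi\circ\Pi$ is the main theorem of that paper. Note that a) and c) describe the whole closed manifold $M$, including $\pi^{-1}(B)$.

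One cannot replace $N/\G$ by $N$ in a). If $\crcl$ rotates one coordinate of $\mathbb S^3\subset\mathbb C^2$, then $N$ is a great circle, which is not a retract of $\mathbb S^3$. Also, $N/\G$ can be very singular. If $\G_1\times\crcl$ acts on $M_1\times\mathbb S^2$ and $B$ corresponds to one pole, then $N/\G=M_1/\G_1$ is an arbitrary orbit space of a closed nonnegatively curved manifold, and it contains no regular point of $M/\G$.

For open manifolds, Perelman \cite{perelman} found the flat strips and showed that the Sharafutdinov retraction \cite{sharafutdinov} is a Riemannian submersion. For its smoothness see Cao--Shaw \cite{cao-shaw} and Wilking \cite{wilking07}. For Alexandrov spaces it has been asked whether the retraction is a submetry, and whether positive curvature near one point forces the soul to be a point. Work on these questions includes Li \cite{li} on souls of codimension two, Rong--Wang \cite{rong-wang} on dimension four, and \cite{cao-dai-mei,li-rong}. Theorem \ref{main} answers the analogous questions for $N/\G\subset M/\G$, in all dimensions and codimensions.

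If $M$ is positively curved, then $N$ is a single orbit by the work of Grove--Searle \cite{grove-searle} and Wilking \cite{wilking06}. Our first application shows that one point of positive curvature is enough. For fixed point homogeneous subactions of quasipositively curved cohomogeneity one manifolds, this is due to Wulle \cite{wulle}.

\begin{thm}\label{quasi}
In the situation of theorem \ref{main}, assume that $M/\G$ has positive sectional curvature at one regular point. Then $N$ is a single orbit $\G\ast p$, and $M\setminus\pi^{-1}(B)$ is equivariantly diffeomorphic to $\G\times_{\G_p}\nu_pN$. This applies in particular if $M$ is positively curved at one point.
\end{thm}

The construction in \cite{spindeler} does not control the curvature of $N$. Our second application does so for circle actions.

\begin{thm}\label{circle}
Let $\crcl$ act isometrically on a closed connected nonnegatively curved manifold $M$ with a fixed point component $F$ of codimension two. Then $M$ is equivariantly diffeomorphic to a union $D(F)\cup_\partial D(N)$ of normal disc bundles, where both $F$ and $N$ have nonnegative curvature in their induced metrics.
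\end{thm}

Theorem \ref{main} is proved in sections \ref{prelim} and \ref{proof}, and the applications in section \ref{applications}. To explain the argument we recall Perelman's. He compares the foot point $p$ of a normal geodesic with the image $q$ of its endpoint under the retraction. He then moves $p$ away from $q$ along a shortest geodesic, carrying the normal vector along. By Berger's comparison theorem $q$ cannot move faster than $p$, and this forces $p=q$. The method needs short minimal geodesics of the soul to extend as minimal geodesics, which fails near the singular points of $N/\G$.

We keep the comparison, but we work in the manifold $N$ and move $p$ \emph{to} $q$, while lengthening the normal geodesic by $h$. After a correction by the group, the squared distance of the two points has grown by at most about $h^2$. So after $n$ steps with $h=T/n$ the geodesic has length $T$, and the two points are at distance at most about $T/\sqrt n$. We lose track of the normal vector in this process. However, the process can be run continuously for all unit normal vectors at once, and by a degree argument each of them occurs at the end. This gives a) and b). Parts c) and d) use, in addition, the regularity theory of submetries in \cite{kl,lw}.

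\section{preliminaries}\label{prelim}
From now on $M$, $\G$ and $B$ are as in theorem \ref{main}. We write $M^*=M/\G$ and $\hat A=\pi^{-1}(A)$ for $A\subseteq M^*$. A boundary stratum of an Alexandrov space is a union of primitive extremal subsets of codimension one. The action field of $X\in\mathfrak g$ is $X^*$, and $w^h$ is the horizontal part of $w\in TM$.

We use the following standard facts. Horizontal vectors form a closed subset of $TM$, and $|w^h|=\inf_X|w-X^*|$ is upper semicontinuous in $w$. Wherever a curve $c$ is differentiable, $\pi\circ c$ has metric speed $|\dot c^h|$. A geodesic that is horizontal at one time is horizontal at all times. If it has unit speed, then for each $s_0$
\begin{equation}\label{locmin}
d(\pi c(s_0),\pi c(s))=|s-s_0|\quad\text{for $s$ near $s_0$.}
\end{equation}

\subsection{the construction of $N$}
We take the following from \cite{spindeler}: see Lemma 2.30, Proposition 2.33, Corollary 2.36, Proposition 2.38 and Section 3 there.

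\begin{thm}[Spindeler]\label{chain}
There are nonempty compact convex sets $M^*=C_0\supset C_1\supset\dots\supset C_k$ and subsets $E_i\subset C_i$, with $E_0=B$ and $E_k=\emptyset$, such that:
\begin{enumerate}
\item For $i<k$ the set $E_i$ is a nonempty boundary stratum of $C_i$. The distance to $E_i$ is concave on $C_i$, and $C_{i+1}$ is its set of maxima.
\item Each $\Omega_i=\hat C_i\setminus\hat E_i$ is a smooth submanifold without boundary. We set $N=\Omega_k$.
\item Let $0<i<k$ and $p\in\hat E_i$. Let $K_p$ be the cone of horizontal $v\in T_pM$ with $\exp(sv)\in\hat C_i$ for all small $s\ge0$. Then the horizontal vectors $n\in T_pM$ with $\la n,K_p\ra\le0$ do not form a linear subspace.
\item The distance function $d_N$ has no critical points in $\Omega_0\setminus N$.
\end{enumerate}
\end{thm}

In \cite{spindeler} concavity is stated on $C_i\setminus E_i$. It extends to $C_i$, because a minimal geodesic whose interior meets an extremal set is contained in that set.

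For $i<k$ let $f_i$ be the distance function to $\hat E_i$. We abbreviate $f=f_0$, $a=\max f$ and $N^*=C_k$. Thus $f=a$ on $N$. For $p\in N$ let $H_p$ be the space of horizontal vectors in $T_pN$, and let $A_\xi$ denote the shape operators of $N$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A shortest geodesic between two orbits in $\hat C_i$ lies in $\hat C_i$. The same holds for $\Omega_i$.
\item A horizontal geodesic tangent to $\Omega_i$ stays in $\Omega_i$ until it reaches $\hat E_i$. In particular $\la A_\xi e,e\ra=0$ for $e\in H_p$ and $\xi\in\nu_pN$.
\item For $i<k$, the function $f_i$ is concave along horizontal geodesics in $\Omega_i$.
\item Sufficiently short horizontal geodesics with endpoints in $\hat C_i$ lie in $\hat C_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows inductively from concavity. Let $p\in\Omega_i$. The short horizontal vectors $v$ at $p$ with $\exp v\in\Omega_i$ form a smooth submanifold, because $\Omega_i$ is transverse to the slice. It is star shaped about $0$ by (1), so it is an open part of its tangent space at $0$. This gives (2). Along a geodesic as in (3), $f_i$ is piecewise concave by \eqref{locmin}. Being a distance function, it is also locally semiconcave, so it is concave. Finally (4) follows inductively from (3), as $\hat C_{i+1}$ has positive distance from $\hat E_i$.
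\end{proof}

\subsection{pushing a convex set off its boundary}
In this subsection we fix $0<i<k$. The set $\hat C_i$ is not smooth along $\hat E_i$. Our aim is to move it into $\Omega_i$ by a diffeomorphism close to the identity.

\begin{lemma}\label{notouch}
A horizontal geodesic segment in $\hat C_i$ with endpoints in $\Omega_i$ lies in $\Omega_i$.
\end{lemma}
\begin{proof}
Otherwise there is a horizontal geodesic $c:[-\epsilon,\epsilon]\to\hat C_i$ with $p=c(0)\in\hat E_i$ and $c(s)\in\Omega_i$ for $s>0$. By concavity $f_i(c(s))\ge\alpha s$ for some $\alpha>0$.

By theorem \ref{chain}(3) there are a horizontal vector $n$ with $\la n,K_p\ra\le0$ and a vector $w\in K_p$ with $\la n,w\ra<0$. Both properties survive averaging $n$ over $\G_p$, so we assume that $\G_p$ fixes $n$. Since $\pm\dot c(0)\in K_p$, we have $\la n,\dot c(0)\ra=0$.

For small $s>0$ take a shortest geodesic from the orbit of $\exp(sw)$ to the point $c(s)$, and extend it beyond $c(s)$ by the length $\alpha s$. By lemma \ref{basic}(1),(2) the extended geodesic lies in $\hat C_i$. Rescale $M$ at $p$ by $1/s$ and let $s\to0$ along a suitable sequence. The orbits of $\exp(sw)$ converge to $\G_pw+T_p(\G\ast p)$, where $\la n,\cdot\ra<0$. Near $p$ we have $\hat C_i\subseteq\G\ast\exp(K_p)$, so all limits of points of $\hat C_i$ satisfy $\la n,\cdot\ra\le0$. The geodesics therefore converge to a segment in $T_pM$ on which $\la n,\cdot\ra$ is nonpositive, negative at the initial point, and zero at the interior point $\dot c(0)$. This is impossible.
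\end{proof}

\begin{lemma}\label{push}
There are equivariant diffeomorphisms $\theta$ of $M$, arbitrarily $C^1$-close to the identity, with $\theta|_N=\id$ and $\theta(\hat C_i)\subset\Omega_i$.
\end{lemma}
\begin{proof}
Let $p\in\hat E_i$. For small $l>0$ let $o$ be a point of $Q_l=\hat C_i\cap\{f_i\ge l\}$ nearest to $p$. Then $o$ minimizes the distance to $\G\ast p$ on $Q_l$, and $o\to p$ as $l\to0$. In particular $o$ lies in the slice at $p$, and $\G_o\subseteq\G_p$. We claim that $\G_o=\G_p$ for small $l$.

Let $\pr$ be the projection of a tubular neighborhood onto $\G\ast p$, and let $W\subseteq\G\ast p$ be an open disc about $p$. Choose $r>0$ below the injectivity radius of $M$ such that $B_{2r}(p)\subseteq\pr^{-1}(W)$ and lemma \ref{basic}(4) applies to geodesics of length at most $r$. We may also assume that $d_{\G\ast p}^2$ is strictly convex along horizontal geodesics in $B_{2r}(p)$. Indeed, its Hessian is positive on horizontal unit vectors at $p$, and these vectors form a closed set in $TM$. Take $l$ so small that $d(p,o)<r/2$, and put $Y=(\G\ast o)\cap B_r(o)$.

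A critical point $o'\ne o$ of $d_o^2|_Y$ would give a horizontal geodesic from $o$ to $o'$ of length less than $r$. By lemmas \ref{basic}(4), \ref{notouch} and \ref{basic}(3), it would lie in $Q_l$. But its interior would be closer to $\G\ast p$ than $o$ is. So the proper function $d_o^2:Y\to[0,r^2)$ has no critical point other than its nondegenerate minimum, and $Y$ is contractible. Now
\[\G_p\ast o\ \subseteq\ Y\ \subseteq\ (\G\ast o)\cap\pr^{-1}(W)\cong W\times(\G_p\ast o).\]
Hence the closed manifold $\G_p\ast o$ is a retract of $Y$. It is therefore a point, which proves the claim.

As $l\to0$, the orbits $\G\ast o$ thus converge smoothly to $\G\ast p$ as embeddings of $\G/\G_p$. For small $l$ the tube $T=B_{2d(p,o)}(\G\ast o)$ has its closure inside a tubular neighborhood of $\G\ast o$, and it misses $N$. Choose a smooth invariant function $\chi\ge0$ with $\{\chi>0\}=T$. The flow of $-\chi\nabla d^2_{\G\ast o}$ moves points along shortest geodesics towards $\G\ast o$. By concavity of $f_i$, at each positive time it maps $\hat C_i\cap T$ into $\Omega_i$. It fixes all points outside $T$. Cover $\hat E_i$ by finitely many such tubes and compose the corresponding flows at a small positive time.
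\end{proof}

\subsection{almost short retractions}
An equivariant locally Lipschitz map $\Psi$ between invariant submanifolds of $M$ is called \emph{$\kappa$-short} if $\operatorname{length}(\pi\circ\Psi\circ c)\le\kappa\operatorname{length}(\pi\circ c)$ for all Lipschitz curves $c$. A smooth equivariant map with $|d\Psi|\le\kappa$ is $\kappa$-short. The following is an equivariant, approximate version of Sharafutdinov's construction.

\begin{prop}\label{retraction}
Let $Q\subset\Omega_0$ be compact and $\kappa>1$. Then on some invariant neighborhood of $Q\cup N$ in $M$ there is a $\kappa$-short map $\Psi$ to $N$ with $\Psi|_N=\id$.
\end{prop}
\begin{proof}
We prove this for compact $Q\subset\Omega_i$ by downward induction on $i$. We may assume that $Q$ is invariant and contains $N$. On a small invariant neighborhood of $Q$ the nearest point projection $\pr_i$ to $\Omega_i$ is smooth and $\kappa$-short, and it takes values in a compact set $Q'\subset\Omega_i$. This settles the case $i=k$.

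Let $i<k$. On the manifold $\Omega_i$ the function $f_i$ is locally semiconcave, and the sets $\{f_i\ge l\}$ with $l>0$ are compact. So it has a gradient flow $\phi_s$, $s\ge0$, by locally Lipschitz maps, see \cite[Section 2]{petrunin}. The flow is equivariant by uniqueness, and it fixes $\hat C_{i+1}$ pointwise. Let $c$ be a unit speed shortest geodesic between two orbits in $\Omega_i$, of length $b>0$, running from $p$ to $q$. By concavity
\[\la\nabla_pf_i,\dot c(0)\ra\ge\frac{f_i(q)-f_i(p)}b\ge\la\nabla_qf_i,\dot c(b)\ra .\]
By the first variation formula, distances between orbits do not increase under the flow. So $\phi_s$ is $1$-short. Taking $q\in\hat C_{i+1}$ gives $|\nabla f_i|\ge(\max_{\Omega_i}f_i-f_i)/\operatorname{diam}M$. Since $f_i$ grows at the rate $|\nabla f_i|^2$, the sets $\phi_s(Q')$ eventually lie in any given neighborhood of $\hat C_{i+1}$.

Take a $\kappa$-short $\theta$ from lemma \ref{push} with $\theta(\hat C_{i+1})\subset\Omega_{i+1}$, or $\theta=\id$ if $i+1=k$. By induction there is a $\kappa$-short retraction $\Psi'$ defined near $\theta(\hat C_{i+1})$. For large $s$ the map $\Psi'\circ\theta\circ\phi_s\circ\pr_i$ is defined near $Q$. It is $\kappa^3$-short and fixes $N$. As $\kappa>1$ is arbitrary, we are done.
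\end{proof}

For each $j\ge1$ fix such a map $\Psi_j$ with $Q=\{f\ge1/j\}$ and $\kappa=1+1/j$. Since $\pi(Q)$ is convex, $\pi\circ\Psi_j$ is $(1+1/j)$-Lipschitz on $Q$. After passing to a subsequence, the maps $\pi\circ\Psi_j$ converge on the dense set $\Omega_0$. The limit extends to an invariant $1$-Lipschitz map
\[\sigma:M\to N^*\qquad\text{with }\sigma|_N=\pi|_N.\]
We will show that this is the map described in theorem \ref{main}.

\subsection{straightening families of curves}
Horizontal lifts of curves in $N^*$ need not depend continuously on the curve. The next lemma is a substitute for them. Its proof uses the connection that underlies the Cheeger deformation. Let $d^N$ denote the intrinsic distance of $N$.

\begin{lemma}\label{gauge}
Let $P$ be a compact metric space and $z:P\times[0,1]\to N$ a continuous map such that the curves $z_x=z(x,\cdot)$ are uniformly Lipschitz. For every $\eta>0$ there is a continuous map $g:P\to\G$ such that
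\[d^N(z_x(0),g(x)z_x(1))\le\rho+\eta\]
for all $x\in P$ and $\rho\ge0$ for which $\pi\circ z_x$ is $\rho$-Lipschitz.
\end{lemma}
\begin{proof}
Let $C$ be a common Lipschitz constant. Fix an $\operatorname{Ad}$-invariant inner product on $\mathfrak g$ and define $L:\mathfrak g\to T_pN$ by $LX=X^*(p)$. For $\delta>0$ consider the smooth $\mathfrak g$-valued one-form $\omega=L^*(LL^*+\delta^2)^{-1}$ on $N$. Solve
\[g_x^{-1}\dot g_x=-\omega(\dot z_x),\qquad g_x(0)=1.\]
In a faithful representation of $\G$ this is a linear equation whose coefficients are bounded and depend weakly continuously on $x$. Hence $g_x(1)$ is continuous in $x$. The curve $w_x(s)=g_x(s)z_x(s)$ has velocity
\[\dot w_x=dg_x\big(\delta^2(LL^*+\delta^2)^{-1}\dot z_x\big).\]
Since $\lambda\delta^2/(\lambda^2+\delta^2)\le\delta/2$ for all $\lambda\ge0$, we obtain
\[|\dot w_x|\le C,\qquad|\la\dot w_x,X^*\ra|\le\tfrac12C\delta|X|\quad\text{for all }X\in\mathfrak g.\]

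We claim that $g(x)=g_x(1)$ works for small $\delta$. Otherwise there are $\delta_j\to0$ and corresponding curves $w_j$ such that $\pi\circ w_j$ is $\rho_j$-Lipschitz and $d^N(w_j(0),w_j(1))>\rho_j+\eta$. Then $\rho_j\le C$. After passing to a subsequence, $\rho_j\to\rho$ and $w_j\to w$ uniformly, with weakly converging derivatives. So $\dot w$ is horizontal almost everywhere. As $\pi\circ w$ is $\rho$-Lipschitz, $|\dot w|\le\rho$ almost everywhere. This contradicts $d^N(w(0),w(1))\ge\rho+\eta$.
\end{proof}

\subsection{two estimates for Jacobi fields}
Let $\U\subset\nu N$ be the unit normal bundle, a closed manifold, and put $\gamma_\xi(t)=\exp(t\xi)$. A vector $Z\in T_\xi\U$ determines a variation of $\gamma_\xi$ with Jacobi field $J_Z\perp\dot\gamma_\xi$. It satisfies
\[J_Z(0)=d\Pi(Z),\qquad J_Z'(0)+A_\xi J_Z(0)\perp TN.\]
Let $\Lambda\ge1$ bound the sectional curvature of $M$ and the norms of the $A_\xi$, $\xi\in\U$. Fix $0<\epsilon_0\le1/(4\Lambda)$ below the normal injectivity radius of $N$. Along a unit speed geodesic we identify tangent spaces by parallel transport, and we write $R$ for the Jacobi operator. Thus $0\le R\le\Lambda$.

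The first estimate is Berger's version of the Rauch comparison theorem.

\begin{lemma}\label{berger}
Let $J$ be a Jacobi field along a unit speed geodesic with $J'(0)=0$, and let $0<t\le\epsilon_0$. Then $|J(t)|\le|J(0)|$, with equality only if $J$ is parallel on $[0,t]$.
\end{lemma}
\begin{proof}
For $0<\tau\le\epsilon_0$ the form $I(Y)=\int_0^\tau|Y'|^2-\la RY,Y\ra$ is positive definite on fields vanishing at $\tau$. So $J$ is its unique minimizer among fields with the value $J(\tau)$ at $\tau$. Comparison with the parallel field gives $\la J',J\ra(\tau)=I(J)\le0$, with equality only if $J$ is parallel on $[0,\tau]$.
\end{proof}

We do not yet know that $A_\xi$ vanishes on $H_p$. The second estimate uses only $\la A_\xi e,e\ra=0$.

\begin{lemma}\label{jacobi}
Let $\xi\in\U$, $p=\Pi(\xi)$, $e\in H_p$ and $0<t\le\epsilon_0$. Let $J$ be the unique field of the form $J_Z$ with $J(t)=e$. Then $\la J(0),e\ra\ge|e|^2$, and equality implies $A_\xi e=0$.
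\end{lemma}
\begin{proof}
Put $A=A_\xi$, $Y=J-e$ and $Y_0=Y(0)\in T_pN$. Set
\[V=\int_0^t(t-s)RJ\,ds,\quad b=\int_0^t(t-s)|RJ|\,ds,\quad q=\int_0^t(t-s)\la RJ,J\ra\,ds.\]
From $|RJ|^2\le\Lambda\la RJ,J\ra$ we get $b^2\le\Lambda t^2q/2\le q/6$. We have $Y''=-RJ$ and $Y(t)=0$. The Dirichlet Green's function of $[0,t]$ satisfies $0\le G(s,\tau)\le t-\tau$, so $|Y|\le|Y_0|+b$ on $[0,t]$.

Taylor's formula gives $Y_0+tJ'(0)=V$. Taking inner products with $e$ and $Y_0$, and using $\la Ae,e\ra=0$, we find
\begin{align*}
\la Y_0,e\ra-t\la Ae,Y_0\ra&=\la V,e\ra,\\
|Y_0|^2-t\la Ae,Y_0\ra-t\la AY_0,Y_0\ra&=\la V,Y_0\ra.
\end{align*}
Writing $e=J-Y$ under the integral shows $\la V,e\ra\ge q-b(|Y_0|+b)$. Subtracting the two equations therefore gives
\[\la Y_0,e\ra\ge\tfrac34|Y_0|^2+q-2b|Y_0|-b^2\ge\tfrac14|Y_0|^2+q-3b^2\ge\tfrac14|Y_0|^2+\tfrac12q.\]
This proves the inequality. If equality holds, then $Y_0=0$ and $q=b=0$. So $Y=0$, hence $J'(0)=0$ and $Ae=0$.
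\end{proof}

\section{proof of theorem \ref{main} and further results}\label{proof}
For $y\in\Omega_0$ let $\Gamma_B(y)$ be the set of initial directions of shortest geodesics from $y$ to $\hat B$. The following proposition is the central step.

\begin{prop}\label{key}
Let $\beta>0$ and $0\le t_0<t_1\le t_0+\beta/2$. Define $u(\xi)=\min_{[0,t_0]}f\circ\gamma_\xi$ on $\U$. Assume that for every $\xi$ with $u(\xi)\ge\beta$ and every $t\in[0,t_1]$ there is a linear map $\lambda:H_{\Pi(\xi)}\to T_\xi\U$ with
\begin{equation}\label{hyp}
J_{\lambda e}(0)^h=e,\qquad|J_{\lambda e}(t)|\le|e|,\qquad J_{\lambda e}(t_0)\perp\Gamma_B(\gamma_\xi(t_0))
\end{equation}
for all $e$. Then, whenever $u(\xi)>\beta$ and $t\in[0,t_1]$,
\begin{equation}\label{concl}
\sigma(\gamma_\xi(t))=\pi(\Pi(\xi))\qquad\text{and}\qquad|J_Z(0)^h|\le|J_Z(t)|\ \text{ for all }Z\in T_\xi\U.
\end{equation}
\end{prop}
\begin{proof}
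The second claim follows from the first, because $\sigma$ is $1$-Lipschitz and $\{u>\beta\}$ is open. To prove the first, fix $\xi_*$ with $u(\xi_*)>\beta$ and $T\in(0,t_1]$. Put $K=\{u\ge\beta\}$. Where $u>0$ we have $u(\xi)=f(\gamma_\xi(t_0))$, since $f\circ\gamma_\xi$ is then concave on $[0,t_0]$ and maximal at $0$.

\emph{Step 1: constants.} Let $r>0$ be less than half the injectivity radius of $N$. Choose a continuous map $\ell$ on $N\times N$ with $\ell(p,q)\in T_pN$ and $|\ell|\le r$, which equals the short vector $(\exp_p^N)^{-1}(q)$ when $d^N(p,q)\le r$. Let $n$ be an integer with $2T/\sqrt n\le r$ and put $h=T/n$. For $\eta\ge0$ define
\[\delta_0=0,\qquad\delta_{m+1}=(1+\eta)^2\sqrt{\delta_m^2+h^2}+\eta.\]
If $\eta=0$, then $\delta_m=\sqrt m\,h$. So we can fix $\eta>0$ with
\begin{equation}\label{eta}
\delta_m\le2T/\sqrt n\ \text{ for }m\le n,\qquad nr\eta<u(\xi_*)-\beta.
\end{equation}
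Let $j$ be so large that $\Psi_j$ is $(1+\eta)$-short and defined near $\{f\ge\beta/4\}$. Choose a smooth $\chi:\U\to[0,1]$ that equals $1$ on $K$ and vanishes where $u\le3\beta/4$. Since $t_1\le t_0+\beta/2$, the map
\[z:\U\times[0,T]\to N,\qquad z(\xi,t)=\Psi_j\big(\gamma_\xi(\chi(\xi)t)\big),\]
is well defined. It is Lipschitz, and $z(\cdot,0)=\Pi$.

\emph{Step 2: a connection.} There are linear maps $\Theta_{\xi,t}:T_{\Pi(\xi)}N\to T_\xi\U$, smooth in $(\xi,t)\in\U\times[0,T]$, with $d\Pi\circ\Theta=\id$, such that for $\xi\in K$ and unit vectors $v$
\begin{equation}\label{conn}
|J_{\Theta v}(t)^h|<1+\eta,\qquad|\la J_{\Theta v}(t_0),b\ra|<\eta\ \text{ for all }b\in\Gamma_B(\gamma_\xi(t_0)).
\end{equation}
To see this, first fix $(\xi,t)\in K\times[0,T]$. The vector $v-d\Pi(\lambda v^h)$ is tangent to the orbit, so it equals $X^*$ for some $X\in\mathfrak g$, which we choose linearly in $v$. Let $\Theta v$ be the sum of $\lambda v^h$ and the action field of $X$ on $\U$. Then $d\Pi(\Theta v)=v$ and $J_{\Theta v}=J_{\lambda v^h}+X^*\circ\gamma_\xi$. So \eqref{hyp} gives \eqref{conn} at this point. The conditions \eqref{conn} are convex in $\Theta$. They are open in $(\xi,t,\Theta)$, because $|w^h|$ is upper semicontinuous and limits of shortest geodesics are shortest. A partition of unity now yields the required family.

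\emph{Step 3: the iteration.} We define continuous maps $\xi_m:\U\to\U$ and $g_m:\U\to\G$ for $0\le m\le n$, starting with $\xi_0=\id$ and $g_0=1$. Suppressing the argument $\zeta\in\U$, we write
\[p_m=\Pi(\xi_m),\qquad q_m=g_m\,z(\xi_m,mh).\]
Given $\xi_m$ and $g_m$ with $m<n$, let $c_m(s)=\exp^N(s\,\ell(p_m,q_m))$ for $s\in[0,1]$. Lift $c_m$ to $\U$ by solving
\[\dot x_m=\Theta_{x_m,(m+s)h}\,\dot c_m,\qquad x_m(0)=\xi_m,\]
and set $\xi_{m+1}=x_m(1)$. The curves
\[w_m(s)=g_m\,z(x_m(s),(m+s)h)\]
start at $q_m$. They are uniformly Lipschitz and depend continuously on $\zeta$. Let $g:\U\to\G$ be the map that lemma \ref{gauge} provides for this family, and set $g_{m+1}=g\,g_m$. Then $q_{m+1}=g\,w_m(1)$, so
\begin{equation}\label{step}
d^N(q_m,q_{m+1})\le\rho+\eta\quad\text{whenever $\pi\circ w_m$ is $\rho$-Lipschitz.}
\end{equation}

\emph{Step 4: the degree argument.} The paths $x_m$ form a homotopy from the identity of the closed manifold $\U$ to $\xi_n$. Hence $\xi_n$ has degree one modulo $2$ on each component and is surjective. Fix $\zeta$ with $\xi_n(\zeta)=\xi_*$.

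For this $\zeta$ the paths $x_0,\dots,x_{n-1}$ lie in $K$. Indeed, while $x_m(s)\in K$, the first variation formula and \eqref{conn} show that $u\circ x_m$ changes at a rate of at most $\eta r$. Following the paths backwards from $\xi_*$, we see from \eqref{eta} that $u$ stays above $\beta$.

We claim that $d^N(p_m,q_m)\le\delta_m$. This is clear for $m=0$. If it holds for $m$, then $p_{m+1}=c_m(1)=q_m$ and $|\dot c_m|\le\delta_m$, because $\delta_m\le r$. The curve $s\mapsto\gamma_{x_m(s)}((m+s)h)$ has velocity $J_{\Theta\dot c_m}+h\dot\gamma$. Here $\dot\gamma$ is a horizontal unit vector perpendicular to $J_{\Theta\dot c_m}$. By \eqref{conn} the horizontal part of the velocity has length at most $(1+\eta)\sqrt{\delta_m^2+h^2}$. So $\pi\circ w_m$ is Lipschitz with constant $(1+\eta)^2\sqrt{\delta_m^2+h^2}$, and \eqref{step} gives $d^N(p_{m+1},q_{m+1})\le\delta_{m+1}$.

Projecting $p_n$ and $q_n$ to $N^*$, we obtain
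\[d\big(\pi(\Pi(\xi_*)),\,\pi(\Psi_j(\gamma_{\xi_*}(T)))\big)\le2T/\sqrt n\]
for all large $j$. Let $j\to\infty$ and then $n\to\infty$.
\end{proof}

We first apply the proposition close to $N$.

\begin{lemma}\label{nullity}
$A_\xi e=0$ for all $p\in N$, $\xi\in\nu_pN$ and $e\in H_p$.
\end{lemma}
\begin{proof}
Take $t_0=0$, $\beta=a/2$ and $t_1=\min(\epsilon_0,a/4)$, so that $u=a$. The last condition in \eqref{hyp} is automatic, since $f$ is constant on $N$. For $t=0$ any linear lift $\lambda$ satisfies the other two. For $t>0$ let $Z(e)\in T_\xi\U$ be defined by $J_{Z(e)}(t)=e$. By lemma \ref{jacobi} the endomorphism $Se=J_{Z(e)}(0)^h$ of $H_p$ satisfies $\la Se,e\ra\ge|e|^2$. So it has an inverse of norm at most one, and $\lambda=Z\circ S^{-1}$ satisfies \eqref{hyp}. Now \eqref{concl} gives $|Se|\le|e|$. Hence equality holds in lemma \ref{jacobi}.
\end{proof}

Call $(\xi,t)\in\U\times[0,\infty)$ \emph{rigid} if $\sigma\circ\gamma_\xi$ is constant on $[0,t]$ and every parallel field along $\gamma_\xi|_{[0,t]}$ with initial value in $H_{\Pi(\xi)}$ is a Jacobi field. For $0<\beta<a$ and $\tau\ge0$ consider the statement
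\[P(\beta,\tau):\quad\text{every $(\xi,t)$ with $t\le\tau$ and $f\circ\gamma_\xi>\beta$ on $[0,t]$ is rigid.}\]

\begin{lemma}\label{strip}
Assume $P(\beta,\tau)$. Let $c:\RR\to N$ be a horizontal unit speed geodesic, $\xi$ a unit normal field along $c$ that is parallel in $\nu N$, and $F(s,t)=\exp(t\xi(s))$. Suppose that $f(F(0,t))>\beta$ for $0\le t\le\tau$. Then on $\RR\times[0,\tau]$ the fields $\partial_sF$ and $\partial_tF$ are horizontal, orthonormal and parallel. Moreover $\sigma(F(s,t))=\pi(c(s))$, and $f(F(s,t))$ does not depend on $s$.
\end{lemma}
\begin{proof}
Suppose that $f\circ F>\beta$ on $\RR\times[0,t']$ for some $t'\le\tau$. This is true for $t'=0$. On this strip $\sigma(F(s,t))=\pi(c(s))$ by $P(\beta,\tau)$. By lemma \ref{nullity} the Jacobi field $t\mapsto\partial_sF$ has vanishing initial derivative, so it is parallel, again by $P(\beta,\tau)$. Thus $F(\cdot,t)$ is a smooth unit speed curve. By \eqref{locmin}, and since $\sigma$ is invariant and $1$-Lipschitz, it realizes the distance between orbits on a short interval to the right of each $s$. So it is a horizontal geodesic. Along it $f$ is positive and concave on all of $\RR$, hence constant.

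This proves all claims on $\RR\times[0,t']$. It also gives $f\circ F\ge\beta'$ there, where $\beta'=\min_{[0,\tau]}f(F(0,\cdot))>\beta$. So we may replace $t'$ by $\min(\tau,t'+(\beta'-\beta)/2)$, and we reach $\tau$ after finitely many steps.
\end{proof}

\begin{prop}\label{rigid}
$P(\beta,\tau)$ holds for all $0<\beta<a$ and $\tau\ge0$.
\end{prop}
\begin{proof}
$P(\beta,0)$ is trivial. We assume $P(\beta,t_0)$ and prove $P(\beta,t_1)$ for $t_1=t_0+\min(\epsilon_0,\beta/2)$. Define $u$ as in proposition \ref{key}.

Let $u(\xi)>\beta$ and $e\in H_{\Pi(\xi)}$. Let $\lambda e$ be the lift of $e$ given by the normal connection, and put $J=J_{\lambda e}$. Then $J(0)=e$, and $J'(0)=0$ by lemma \ref{nullity}. So $J$ is parallel on $[0,t_0]$. Lemma \ref{berger}, applied from the time $t_0$, gives $|J|\le|e|$ on $[0,t_1]$. By lemma \ref{strip}, $J(t_0)$ is tangent to a curve along which $f$ is constant. So it is perpendicular to $\Gamma_B(\gamma_\xi(t_0))$.

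Hence proposition \ref{key} applies with any $\beta'>\beta$ in place of $\beta$. For $u(\xi)>\beta$ it shows that $\sigma\circ\gamma_\xi$ is constant on $[0,t_1]$ and that $|J(t_1)|\ge|e|$. By the equality case of lemma \ref{berger}, $J$ is parallel on $[0,t_1]$.
\end{proof}

Let $D$ be the set of $v\in\nu N$ with $\exp(tv)\in\Omega_0$ for $0\le t<1$.

\begin{proof}[Proof of theorem \ref{main}, parts a) and b)]
Part b) follows from proposition \ref{rigid} and lemma \ref{strip} for $t<l$, and by continuity for $t=l$. In the same way
\begin{equation}\label{foot}
\sigma(\exp v)=\pi(\Pi(v))\quad\text{for all }v\in D,
\end{equation}
and $f\circ F$ does not depend on $s$. In particular $D$ is invariant under parallel transport along horizontal geodesics of $N$. We call the geodesic $F(\cdot,l)$ the \emph{edge} over $c$ determined by $v=l\xi(0)\in D$. For $v=0$ the edge is $c$ itself.

Let $y\in M$, and let $t\mapsto\exp(tv)$, $t\in[0,1]$, be any shortest geodesic from $N$ to $y$. By concavity of $f$ we have $v\in D$. So \eqref{foot} shows that $\sigma(y)$ is the only nearest orbit. Given $x\in N^*$, lift a minimal geodesic from $\sigma(y)$ to $x$ to a horizontal geodesic $c$ starting at $\Pi(v)$. By lemma \ref{basic}, $c(\RR)\subset N$. The edge over $c$ leads from $y$ to a point $y'$ with $\sigma(y')=x$ and $d(y,y')\le d(\sigma(y),x)$. As $\sigma$ is $1$-Lipschitz, it is a submetry.
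\end{proof}

For part c) we need two results on submetries. By Kapovitch and Lytchak \cite[Theorems 1.1 and 1.9]{kl}, the fibers of a submetry of a Riemannian manifold have positive reach. They are all $C^{1,1}$ submanifolds if and only if every geodesic that starts normally to a fiber stays normal to the fibers. Such a submetry is called \emph{transnormal}. Its \emph{dual leaves} are the classes of points that can be joined by broken geodesics normal to the fibers.

\begin{thm}[Lytchak--Wilking {\cite[Theorem 1.6 and Section 1.5.5]{lw}}]\label{LW}
The dual leaves of a transnormal submetry of a complete nonnegatively curved manifold form a singular $C^1$ foliation. If they are all intrinsically complete, then all fibers of the submetry are smooth.
\end{thm}

\begin{proof}[Proof of theorem \ref{main}, part c)]
\emph{Step 1: $\sigma$ is transnormal.} Let $\alpha$ be a unit speed geodesic starting normally to a fiber. By positive reach, $d(\sigma\alpha(0),\sigma\alpha(2\epsilon))=2\epsilon$ for some $\epsilon>0$. By the proof of a) there is an edge $\tilde\alpha$ with $\tilde\alpha(\epsilon)=\alpha(\epsilon)$ and $\sigma\tilde\alpha(0)=\sigma\alpha(0)$. The concatenation of $\tilde\alpha|_{[0,\epsilon]}$ and $\alpha|_{[\epsilon,2\epsilon]}$ is a shortest curve, so $\alpha=\tilde\alpha$. By \eqref{locmin} an edge is normal to the fibers at all times.

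The fibers are therefore $C^{1,1}$ submanifolds. Near $N$ the map $\sigma$ is the foot point projection followed by $\pi$, so the normal space of the fiber at $p\in N$ is $H_p$. Let $v\in D\cap\nu_pN$. By \eqref{foot} the points $p$ and $\exp v$ lie in the same component of a fiber, and by b) the parallel translate of $H_p$ is normal to that fiber. Comparing dimensions gives:
\begin{equation}\label{normal}
\text{the normal space of the fiber at $\exp v$ is the parallel translate of $H_p$.}
\end{equation}
In other words, the unit speed geodesics through $\exp v$ normal to the fiber are exactly the edges determined by $v$.

\emph{Step 2: the fibers are smooth.} Following an idea of Wilking \cite{wilking07}, we show that all dual leaves in the closure of a given one have the same dimension. Call two vectors in $D$ equivalent if they are related by a finite sequence of elements of $\G$ and parallel transports along horizontal geodesics of $N$. Let $m(v)$ be the dimension of the dual leaf through $\exp v$. The function $m$ is lower semicontinuous and constant on equivalence classes.

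Let $v\in D$, and let $y'$ lie in the closure of the dual leaf through $\exp v$. By \eqref{normal}, $y'=\exp v'$, where $v'$ is a limit of vectors $v_j$ equivalent to $v$. Since $f(\exp tv_j)=f(\exp tv)$ for $0\le t\le1$, we have $v'\in D$. Put $p'=\Pi(v')$. Using short horizontal geodesics and group elements near $1$, we may assume that $v_j\in\nu_{p'}N$. Then $v_j=O_jv_1$, where $O_j$ is a linear isometry of $\nu_{p'}N$ composed of the above operations. The vectors $O_j^{-1}v'$ are equivalent to $v'$ and converge to $v_1$. Hence $m(v')\le m(v)\le m(v')$.

Now consider an intrinsic Cauchy sequence in a dual leaf, with limit $y'$ in $M$. The leaf has the same dimension as the leaf of $y'$. So it meets a foliation chart at $y'$ in a union of disjoint plaques that are open in the leaf. The sequence eventually stays in one plaque and converges there. Thus the dual leaves are complete, and the fibers are smooth by theorem \ref{LW}.

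\emph{Step 3: a local model.} Let $p\in N$, $L=\sigma^{-1}(\pi(p))$ and $y_0\in L$. By b), \eqref{normal} and equivariance, for every $y\in L$ there is a linear isometry $\varphi_y:H_p\to\nu_yL$ with
\begin{equation}\label{model}
\sigma(\exp_y(\varphi_ye))=\pi(\exp_pe)\quad\text{for short }e\in H_p.
\end{equation}
We claim that $\varphi_y$ can be chosen smoothly for $y$ near $y_0$. Let $\mathbf q:H_p\to\RR^d$ be a $\G_p$-invariant polynomial map that separates the orbits, and put $\mathbf q_y=\mathbf q\circ\varphi_y^{-1}$. For short $w\in\nu_yL$ the values $\mathbf q_y(w)$ and $\sigma(\exp w)$ determine each other.

Take a short vector $w=\varphi_{y_0}e$, and let $L'\subset\nu L$ be the preimage of the fiber through $\exp w$ under the normal exponential map of a small tube. By \eqref{normal}, $\dim L'=\dim L+\dim(\G_pe)$. Along a vector tangent to $L'$ the map $\sigma\circ\exp$ has speed zero. So by \eqref{model} a vector at $w$ tangent to both $L'$ and $\nu_{y_0}L$ is tangent to $\varphi_{y_0}(\G_pe)$. Hence $L'\to L$ is a submersion at $w$. Thus $w$ extends to a smooth local section $w(y)$ of $\nu L$ with $\mathbf q_y(w(y))$ constant.

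A polynomial of bounded degree is determined by its values at finitely many suitably chosen short vectors. It follows that $\mathbf q_y$ depends smoothly on $y$. In a smooth isometric trivialization of $\nu L$, the map $y\mapsto\mathbf q_y$ takes values in the $\mathsf O(H_p)$-orbit of $\mathbf q$. So it lifts locally to a smooth map into $\mathsf O(H_p)$, which proves the claim.

In the smooth chart $(y,e)\mapsto\exp_y(\varphi_ye)$ the fibers of $\sigma$ are the products of an open subset of $L$ with the $\G_p$-orbits in $H_p$. Their tangent spaces are therefore spanned by smooth vector fields tangent to all fibers. Together with step 1 this proves c).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}, part d)]
For $y\in\Omega_0\setminus N$ let $\Gamma_N(y)$ be the set of directions of shortest geodesics to $N$. We look for a vector $V$ tangent to the fiber of $\sigma$ with
\begin{equation}\label{field}
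\la V,\Gamma_N(y)\ra>0,\qquad\text{and}\qquad\la V,\Gamma_B(y)\ra<0\ \text{ if }f(y)\le a/2.
\end{equation}
The first condition can be met by theorem \ref{chain}(4). If $f(y)\le a/2$, concavity of $f$ gives $\la w,b\ra<0$ for all $w\in\Gamma_N(y)$ and $b\in\Gamma_B(y)$. Then $0$ is not in the convex hull of $\Gamma_N(y)\cup-\Gamma_B(y)$, so both conditions can be met together. The set $\Gamma_N(y)$ is tangent to the fiber by \eqref{foot}. So is $\Gamma_B(y)$, because $f$ is constant along edges. We may thus project $V$ to the tangent space of the fiber.

By c), $V$ extends to a smooth local field tangent to the fibers. The conditions \eqref{field} are open, convex and invariant. A partition of unity and averaging over $\G$ give a smooth invariant field $V$ on $\Omega_0\setminus N$ that is tangent to the fibers, satisfies \eqref{field}, and equals $-\nabla d_N$ near $N$. Normalize $V$ with respect to a complete invariant metric on $\Omega_0$ that agrees with the given one near $N$. Then the flow of $-V$ exists for all positive times.

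By \eqref{field}, every forward trajectory of $V$ stays in a compact subset of $\Omega_0$, and $d_N$ decreases along it until it arrives at $N$. So every maximal trajectory crosses a small distance sphere about $N$ exactly once, and transversally. Put $\Phi(t\xi)=\exp(t\xi)$ for $\xi\in\U$ and small $t\ge0$, and continue in $t$ along the flow of $-V$. This is an equivariant diffeomorphism $\nu N\to\Omega_0$. Since $\sigma$ is constant along the flow, $\sigma\circ\Phi=\pi\circ\Pi$.
\end{proof}

\begin{cor}\label{further}
The restriction $\sigma:\pi^{-1}(B)\to N/\G$ is a submetry. If all orbits in $N$ have the same type, then $\sigma:M\to N/\G$ is a smooth Riemannian submersion, so $M$ is a fiber bundle over $N/\G$.
\end{cor}
\begin{proof}
An edge that meets $\hat B$ lies in $\hat B$, as $f$ is constant along it. So the proof of a) applies to the restriction. If $N$ has only one orbit type, then $\G_p$ acts trivially on $H_p$, and the chart \eqref{model} shows that the submetry $\sigma$ is smooth.
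\end{proof}

\section{Points of positive curvature and fixed point homogeneous circle actions}\label{applications}
The results of this section use only parts a) and b) of theorem \ref{main}, together with the diffeomorphisms constructed in \cite{spindeler}. The flat strips reach every point of $M$, so the curvature at a single point bounds the cohomogeneity of $N$.

\begin{thm}\label{bound}
Let $x$ be a regular point of $M^*$ and $m\ge0$. Assume that for each unit vector $w\in T_xM^*$ the Jacobi operator of the quotient metric has a kernel of dimension at most $m$ on $w^\perp$. Then $\dim N/\G\le m$.
\end{thm}
\begin{proof}
Choose $y\in\pi^{-1}(x)$ and a shortest geodesic $\gamma_\xi|_{[0,t]}$ from $N$ to $y$. If $y\in N$, take $t=0$ and any unit normal vector $\xi$ at $y$. Put $p=\Pi(\xi)$. Since $y\notin\hat B$, theorem \ref{main} b) applies with some $l>t$. So each unit vector in the parallel translate of $H_p$ spans with $\dot\gamma_\xi(t)$ the tangent plane of a flat, totally geodesic, horizontal surface. By O'Neill's formula the projected plane has curvature zero. The Jacobi operator of $w=d\pi(\dot\gamma_\xi(t))$ is nonnegative, so it vanishes on a subspace of $w^\perp$ of dimension $\dim H_p$. Hence $\dim N/\G\le\dim H_p\le m$.
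\end{proof}

\begin{proof}[Proof of theorem \ref{quasi}]
Theorem \ref{bound} applies with $m=0$. As $N/\G$ is connected, it is a point, and $\nu N=\G\times_{\G_p}\nu_pN$. If $M$ is positively curved at one point, then it is so at a nearby principal point. O'Neill's formula then gives a regular point of positive curvature in $M^*$.
\end{proof}

We turn to the intrinsic geometry of $N$.

\begin{thm}\label{gauss}
The second fundamental form of $N$ satisfies $\mathrm{II}(e,\cdot)=0$ for every horizontal $e\in TN$. If all orbits in $N$ have dimension at most one, then $N$ and $M$ have the same sectional curvature on every plane tangent to $N$. In particular $N$ is then nonnegatively curved.
\end{thm}
\begin{proof}
The first claim is lemma \ref{nullity}. If $H_p$ has codimension at most one in $T_pN$, then every plane in $T_pN$ has an orthonormal basis $e,w$ with $e\in H_p$. Hence the term $\la\mathrm{II}(e,e),\mathrm{II}(w,w)\ra-|\mathrm{II}(e,w)|^2$ in the Gauss equation vanishes.
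\end{proof}

\begin{proof}[Proof of theorem \ref{circle}]
The set $B=\pi(F)$ is a boundary stratum. For the associated submanifold $N$, the decomposition $M\cong D(F)\cup_\partial D(N)$ is \cite[Corollary 3.2 and Theorem 4.1]{spindeler}. The component $F$ is totally geodesic, and $N$ is nonnegatively curved by theorem \ref{gauss}.
\end{proof}

For orbits of higher dimension, the restriction of $\mathrm{II}$ to the orbits can contribute negatively to the Gauss equation. We do not know whether $N$ always admits an invariant metric of nonnegative curvature.

\end{document}
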